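\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sh}{sh}

\title{A short proof of the Leck--Roberts--Simpson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D05}
\keywords{Union-closed families, max-lex order, set pairs, shadows}

\begin{document}
\begin{abstract}
Let $n\ge k$. How few sets of size at least $n$ can be formed as unions
of $N$ given $k$-sets? Leck, Roberts, and Simpson conjectured that an
initial segment of the max-lex order gives the fewest. Jafari recently
proved this for $\binom nk<N\le\binom{n+1}k$ and, by separate arguments,
in several further ranges.

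We give a single proof for all $N$, $k$, and $n$, on any ground set. It
embeds a simplicial complex in the family of unions and counts its faces
with the classical theorems of Kruskal--Katona and Macaulay. For
$\binom nk<N\le\binom{n+1}k$, neither theorem is needed, and one
dimension count suffices.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal A$ be a family of $N$ distinct $k$-subsets of
$\mathbb N=\{1,2,\ldots\}$, which we call \emph{generators}. The unions
of one or more generators form a union-closed family
$\langle\mathcal A\rangle$. For any family $\mathcal F$, write
$\mathcal F_{\ge n}$ for the subfamily of sets with at least $n$ points.
Our problem is to minimize $|\langle\mathcal A\rangle_{\ge n}|$ when
$N$, $k$, and $n$ are given. Families and their members are always
finite, and $[v]=\{1,\ldots,v\}$.

The \emph{max-lex order} sorts $k$-sets by their largest point and
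breaks ties lexicographically: if $\max A=\max B$, then $A$ comes first
when $\min(A\triangle B)\in A$. Let $\mathcal F_k(N)$ be its initial
segment of length $N$, and put
\[
 U_k(N,n)=|\langle\mathcal F_k(N)\rangle_{\ge n}|.
\]

The case $n=k$, in which every union counts, goes back to Roberts
\cite{Roberts}. Leck, Roberts, and Simpson \cite[Conjecture~6]{LRS}
conjectured that $\mathcal F_k(N)$ minimizes
$\sum_{U\in\langle\mathcal A\rangle}w_{|U|}$ for all weights
$0\le w_0\le w_1\le\cdots$, and they settled $k=2$.
Ran{\dj}elovi\'c \cite{Randjelovic} treated constant weights when
$N=\binom mk$ and $m$ is large in terms of $k$.

The closest work is that of Jafari \cite{Jafari}, whose notation we
follow. He calls the range $\binom{n+t-1}k<N\le\binom{n+t}k$ the
\emph{$t$-th strip}. He obtains the bound $U_k(N,n)$ in the whole first
strip, in the second strip for $k=3$, and in the $t$-th strip when
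$n>\frac52k^2t$. He obtains further ranges when $k$ is $4$, $5$, or
large, and when the ground set has only $n+t$ points. The following
theorem contains all these bounds \cite[Theorems~1.4--1.10]{Jafari}.

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $n\ge k\ge1$. Every union-closed family $\mathcal F$
with exactly $N$ members of size $k$ satisfies
\[
 |\mathcal F_{\ge n}|\ge U_k(N,n),
\]
with equality for $\mathcal F=\langle\mathcal F_k(N)\rangle$.
\end{theorem}

It is enough to treat $\mathcal F=\langle\mathcal A\rangle$, since
$\mathcal F$ contains every union of its $k$-sets. The weighted
conjecture also follows, because
\[
 \sum_{U\in\langle\mathcal A\rangle}w_{|U|}
 =w_k|\langle\mathcal A\rangle_{\ge k}|
 +\sum_{n>k}(w_n-w_{n-1})|\langle\mathcal A\rangle_{\ge n}|.
\]

\subsection{The first strip}

Here the minimum has a simple form.

\begin{theorem}[Jafari {\cite[Theorem~1.5]{Jafari}}]\label{thm:first}
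Let $n\ge k\ge1$ and $\binom nk<N\le\binom{n+1}k$. Let $s$ be the least
positive integer with $\binom s{n-k+1}\ge N-\binom nk$. Every
union-closed family $\mathcal F$ with exactly $N$ members of size $k$
satisfies
\[
 |\mathcal F_{\ge n}|\ge s+2=U_k(N,n).
\]
\end{theorem}

For each generator $A$, we take the colexicographically first set $B_A$
that misses $A$ and meets all other generators. Distinct subsets of the
sets $B_A$ give distinct unions. A dimension count shows that few of the
$B_A$ are small, even after one point is deleted from all of them.
Sections~\ref{sec:transversals} and~\ref{sec:first} prove
Theorem~\ref{thm:first} from these two facts, with no induction and no
division into cases.

\subsection{All strips}

In general, the difficulty is that the sets $B_A$ have different sizes.
We count their subsets of size at least $d$ by downward induction on
$d$. Section~\ref{sec:shadows} proves a shadow inequality that passes
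from $d+1$ to $d$. Section~\ref{sec:all} uses Macaulay's theorem to show
that small sets $B_A$ force enough additional subsets at higher levels
to make up for their size. The proof does not reduce the ground set and
needs no numerical checks. It also avoids the Bj\"orner--Kalai
inequality and the partial-shadow theorem used in \cite{Jafari}.

Several ingredients have earlier sources. Least representatives are the
usual way to produce a down-closed family, as with standard monomials
and broken-circuit complexes; compare also Reimer's compression of
union-closed families \cite{Reimer}. Jafari uses the union of the
generators avoiding one point, and identifies generators by small
certificates \cite[Section~2]{Jafari}. Our pairs $(A,B_A)$ form a
set-pair system in the sense of Bollob\'as \cite{Bollobas}. The
dimension count in the first strip is the skew set-pair inequality
\cite{Frankl82}, and our polynomials are the resultants of Blokhuis
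\cite{Blokhuis}. The induction in Lemma~\ref{lem:compressed} is modelled
on Frankl's proof of the Kruskal--Katona theorem \cite{Frankl84}.
Comparisons of colex segments like the one in Lemma~\ref{lem:growth} are
familiar from the theory of Macaulay posets \cite[Chapter~8]{Engel}.

\section{Transversals and polynomials}\label{sec:transversals}

We first turn the count of unions into a count of subsets. Identify a
finite set $S\subset\mathbb N$ with the integer $\sum_{i\in S}2^{i-1}$.
Inequalities between sets, and arithmetic with them, refer to these
integers, while $|S|$ is always the number of points. The resulting
order is the \emph{colex order}. For example, $S<2^v$ means
$S\subseteq[v]$.

A \emph{complex} is a family closed under taking subsets, and its
members are its \emph{faces}. For a family $\mathcal G$ and $p\ge0$, let
$\partial^p\mathcal G$ consist of the sets obtained by deleting exactly
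$p$ points from a member of $\mathcal G$. The members of $\mathcal G$
may have different sizes. We call
$\partial\mathcal G=\partial^1\mathcal G$ the \emph{shadow}.

For $A\in\mathcal A$, let $B_A$ be the least set that is disjoint from
$A$ and meets every other generator. Such a set exists because no other
generator lies inside $A$. Let $\Delta$ be the complex of all subsets
of the sets $B_A$.

\begin{lemma}\label{lem:complex}
The sets $B_A$ are $N$ distinct maximal faces of $\Delta$, and
\[
 |\langle\mathcal A\rangle_{\ge k+p}|\ge|\partial^p\Delta|
 \qquad(p\ge0).
\]
\end{lemma}

\begin{proof}
If $B_A\subseteq B_{A'}$, then $B_A$ misses $A'$, so $A=A'$. This gives
the first assertion.

Let $u(S)$ be the union of the generators disjoint from $S$. We claim
that $u$ is injective on $\Delta$. Suppose that $u(T)=u(S)$, where $T<S$
and $S\subseteq B_A$. A generator misses $S$ exactly when it lies in
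$u(S)$, so $S$ and $T$ meet the same generators. Then
$T\cup(B_A\setminus S)$ meets the same generators as $B_A$ and precedes
it, contrary to the choice of $B_A$.

If $S\in\partial^p\Delta$, then $S$ is obtained from some $B_A$ by
deleting at least $p$ points. Delete them one at a time. We start with
$u(B_A)=A$, and by injectivity each deletion strictly enlarges the
union. Hence $u(S)\in\langle\mathcal A\rangle_{\ge k+p}$.
\end{proof}

To control the sizes of the $B_A$, identify $\mathbb R^k$ with the set
of monic real polynomials $P(z)$ of degree $k$, using the coefficients
as coordinates. Define points $P_A$ and functions $f_B$ by
\[
 P_A(z)=\prod_{a\in A}(z-a),\qquad f_B(P)=\prod_{b\in B}P(b).
\]
Each $P(b)$ is an affine function of the coordinates. Thus $f_B$ is a
polynomial of degree at most $|B|$ on $\mathbb R^k$, and
\begin{equation}\label{eq:vanishing}
 f_B(P_A)\ne0\quad\Longleftrightarrow\quad A\cap B=\varnothing.
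\end{equation}
Recall that the polynomials of degree at most $d$ on $\mathbb R^k$ form
a space of dimension $\binom{k+d}k$.

\section{The first strip}\label{sec:first}

We compute the target in every strip, and then prove
Theorem~\ref{thm:first}. Only the computation of the target is used in
later sections.

\subsection{Counting max-lex unions}

Every integer $M\ge1$ has a unique expression
\begin{equation}\label{eq:parameters}
 M=\binom vk+R,\qquad v=k+q-1,\qquad q\ge0,\qquad 1\le R\le\binom vq.
\end{equation}
Let $\theta$ be the $R$-th $q$-set in colex order, so that
$\theta<2^v$. We call $v,q,R,\theta$ the \emph{parameters} of $M$.

We shall use the following property of the colex order:
\begin{equation}\label{eq:extension}
 \text{if $S\le T$ and $|S|\le|T|$, then $S$ lies in a $|T|$-set
 $T'\le T$.}
\end{equation}
This is clear if $S\subseteq T$. Otherwise put $j=\max(S\triangle T)$.
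Then $j\in T$, and $T$ omits a point of $[j-1]$. So $S\cup[j-1]$
precedes $T$ and has at least $|T|$ points, and we choose $T'$ inside
it. In particular, the subsets of the first $R$ $q$-sets are exactly the
sets $S\le\theta$ with $|S|\le q$.

The next count is the one in the proof of \cite[Lemma~3.1]{Jafari}.

\begin{lemma}\label{lem:model}
If $M$ has parameters $v,q,R,\theta$, then for $p\ge0$,
\[
 U_k(M,k+p)=\#\{S<2^v:|S|\le q-p-1\}+\#\{S\le\theta:|S|\le q-p\}.
\]
\end{lemma}

\begin{proof}
The family $\mathcal F_k(M)$ consists of all $k$-subsets of $[v]$ and
$R$ sets with largest point $v+1$. For $W\subseteq[v+1]$, put
$W^*=\{v+1-i:i\in[v]\setminus W\}$. By the definitions of the two
orders, this map takes those $R$ generators to the first $R$ $q$-sets in
colex order.

Let $|W|\ge k+p$. If $v+1\notin W$, then $W$ is a union of generators.
The corresponding sets $W^*$ give the first term. If $v+1\in W$, then
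$W$ is a union exactly when it contains a generator through $v+1$: in
that case either $W$ is this generator, or $W\cap[v]$ is covered by its
$k$-subsets. The condition says that $W^*$ lies in one of the first $R$
$q$-sets, which gives the second term.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $\mathcal A$ be the family of $k$-sets in $\mathcal F$, and put
$p=n-k$ and $R=N-\binom nk$. Fix a point $x$, and consider the matrix
with entries $f_{B_A\setminus\{x\}}(P_{A'})$, for $A,A'\in\mathcal A$.
By \eqref{eq:vanishing}, its diagonal entries are nonzero. A nonzero
entry off the diagonal requires $A'\cap B_A=\{x\}$, so that $x\in B_A$
and $x\notin B_{A'}$. The matrix is therefore triangular if the
generators with $x\in B_A$ are listed first. Hence the $N$ polynomials
$f_{B_A\setminus\{x\}}$ are linearly independent, and at most
$\binom nk$ of them have degree at most $p$. It follows that
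\[
 \mathcal G=\{B_A\setminus\{x\}:A\in\mathcal A,\
 |B_A\setminus\{x\}|\ge p+1\}
\]
has at least $R$ members, whatever the choice of $x$. In particular,
some $B_A$ has at least $p+1$ points. We now take $x$ in such a set.

Each $C\in\mathcal G$ is the union of $p+1$ distinct members of
$\partial^p\mathcal G$. Indeed, fix $p+1$ points of $C$ and delete all
but one of them in every possible way. Thus
$R\le\binom{|\partial^p\mathcal G|}{p+1}$, and so
$|\partial^p\mathcal G|\ge s$. The members of $\partial^p\mathcal G$ are
nonempty and avoid $x$. Together with $\varnothing$ and $\{x\}$, they
give at least $s+2$ members of $\partial^p\Delta$.
Lemma~\ref{lem:complex} now gives the bound.

Finally, $N$ has parameters $v=n$ and $q=p+1$, and the first $R$
$q$-sets have union $[s]$. Lemma~\ref{lem:model} gives
$U_k(N,n)=1+(1+s)$.
\end{proof}

\section{Shadows over several levels}\label{sec:shadows}

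We need a lower bound for a shadow when only the total number of sets
above each size is known. The Kruskal--Katona theorem
\cite{Katona,Kruskal} treats sets of one size. It states that, for
$q\ge1$, the shadow of an initial colex segment of $q$-sets is an
initial colex segment of $(q-1)$-sets, and that no family of equally
many $q$-sets has a smaller shadow. By iteration, initial segments also
minimize $|\partial^p\mathcal G|$.

Call a family \emph{compressed} if its members of each size form an
initial colex segment. For integers $v,\theta\ge0$ and arbitrary
integers $d,q$, put
\[
 G_v(d,q;\theta)=\#\{S<2^v:d\le|S|\le q-1\}
 +\#\{S<\theta:d-1\le|S|\le q\}.
\]
Separating even and odd $S$ gives, for $v\ge1$,
\begin{equation}\label{eq:pascal}
 G_v(d,q;\theta)=G_{v-1}(d,q;\lceil\theta/2\rceil)
 +G_{v-1}(d-1,q-1;\lfloor\theta/2\rfloor).
\end{equation}

\begin{lemma}\label{lem:compressed}
Let $v,d,q,\theta$ be integers with $v\ge0$ and $0\le\theta\le2^v$. Let
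$\mathcal G$ be a compressed family whose members $S$ satisfy $|S|\ge d$
and $S<2^v+\theta$. If $|\mathcal G|>G_v(d,q;\theta)$, then
\[
 |\partial^p\mathcal G|\ge G_v(d-p,q-p;\theta+1)\qquad(p\ge0).
\]
\end{lemma}

\begin{proof}
The case $p=0$ holds because raising $\theta$ by one raises $G_v$ by at
most one. Let $p\ge1$. If $q\le0$, the asserted bound is zero. If $q>v$,
then $G_v(d,q;\theta)$ is the number of all sets $S<2^v+\theta$ with
$|S|\ge d$, so the hypothesis cannot hold. These observations cover
$v=0$, and we proceed by induction on $v$.

Put $\eta=\lfloor\theta/2\rfloor$, and split $\mathcal G$ at the point
$1$:
\[
 \mathcal D=\{S:2S\in\mathcal G\},\qquad
 \mathcal L=\{S:2S+1\in\mathcal G\}.
\]
Both families are compressed. The members of $\mathcal D$ have at least
$d$ points and are less than $2^{v-1}+\lceil\theta/2\rceil$. Those of
$\mathcal L$ have at least $d-1$ points and are less than
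$2^{v-1}+\eta$. Moreover $\partial\mathcal D\subseteq\mathcal L$, since
exchanging a point for the point $1$ gives an earlier set of the same
size.

By \eqref{eq:pascal}, either
$|\mathcal L|>G_{v-1}(d-1,q-1;\eta)$ or
$|\mathcal D|>G_{v-1}(d,q;\lceil\theta/2\rceil)$. In the first case
apply induction to $\mathcal L$. In the second, apply it to $\mathcal D$
and use $\partial^{j+1}\mathcal D\subseteq\partial^j\mathcal L$. Either
way,
\[
 |\partial^j\mathcal L|\ge G_{v-1}(d-1-j,q-1-j;\eta+1)\qquad(j\ge0).
\]
The family $\partial^p\mathcal G$ contains $2S$ for
$S\in\partial^{p-1}\mathcal L$, and $2S+1$ for
$S\in\partial^p\mathcal L$. Using \eqref{eq:pascal} again, we obtain
\[
 |\partial^p\mathcal G|
 \ge|\partial^{p-1}\mathcal L|+|\partial^p\mathcal L|
 \ge G_v(d-p,q-p;2\eta+2).
\]
Since $2\eta+2\ge\theta+1$, the induction is complete.
\end{proof}

We now define the numbers with which our complex will be compared. Let
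$d,p\ge0$. For $0\le M\le\binom{k+d-1}k$, put $F_d^p(M)=0$. A larger $M$
has parameters with $q\ge d$, and we put
\[
 F_d^p(M)=G_v(d-p,q-p;\theta+1).
\]
Write $F_d=F_d^0$. Lemma~\ref{lem:model} says that
\begin{equation}\label{eq:target}
 U_k(M,k+p)=F_0^p(M).
\end{equation}

\begin{lemma}\label{lem:levels}
Let $\Gamma$ be a complex, $M\ge1$, and $d\ge0$. If
$|\Gamma_{\ge e}|\ge F_e(M)$ for every $e\ge d$, then
\[
 |\partial^p(\Gamma_{\ge d})|\ge F_d^p(M)\qquad(p\ge0).
\]
\end{lemma}

\begin{proof}
Replace the faces of each size by an initial colex segment of the same
length. By Kruskal--Katona, the result is a complex, and
$|\partial^p(\Gamma_{\ge d})|$ does not increase. So we may assume that
$\Gamma$ is compressed. Let $v,q,R,\theta$ be the parameters of $M$. We
use downward induction on $d$, the bound being zero for $d>q$.

Let $d\le q$. Since $\theta$ is a $q$-set,
$F_d(M)=G_v(d,q;\theta)+1$. If every member of $\Gamma_{\ge d}$ is less
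than $2^v+\theta$, Lemma~\ref{lem:compressed} gives the result.

Otherwise there is a face $T\ge2^v+\theta$ with $|T|\ge d$. By
\eqref{eq:extension}, every $(d-p)$-set $S\le2^v+\theta$ lies in a face
of size $|T|$, and hence in one of size $d$. Thus
$\partial^p(\Gamma_{\ge d})$ contains at least
\[
 \#\{S<2^v:|S|=d-p\}+\#\{S\le\theta:|S|=d-p-1\}
 \ \ge\ F_d^p(M)-F_{d+1}^p(M)
\]
sets of size $d-p$. The displayed inequality is an equality for $d<q$,
and follows from $\theta<2^v$ for $d=q$. By induction,
$\partial^p(\Gamma_{\ge d+1})$ supplies at least $F_{d+1}^p(M)$ sets of
larger size. Adding the two counts finishes the proof.
\end{proof}

\section{All strips}\label{sec:all}

By Lemmas~\ref{lem:complex} and~\ref{lem:levels}, it remains to show
that $|\Delta_{\ge d}|\ge F_d(N)$ for every $d$. Each step of the
induction will incur a loss, equal to the dimension of a space of
vanishing polynomials. We bound this loss and then show that the growth
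of $F_d$ covers it. Theorem~\ref{thm:main} is trivial for $k=1$, since
all families of $N$ singletons are isomorphic. Assume from now on that
$k\ge2$.

For $q\ge1$, let $\sh_q(R)$ be the least size of the shadow of $R$
distinct $q$-sets. Let $c(x)$ be the largest size of a family of
$k$-sets whose shadow has at most $x$ members. Taking extremal families
on disjoint ground sets shows that
\begin{equation}\label{eq:additive}
 \sh_q(x+y)\le\sh_q(x)+\sh_q(y),\qquad c(x+y)\ge c(x)+c(y).
\end{equation}
For $v=k+q-1$ and $0\le R\le\binom vq$, the two functions are related by
\begin{equation}\label{eq:duality}
 \sh_q(R)+c\left(\binom vq-R\right)=\binom vk.
\end{equation}
Indeed, by Kruskal--Katona, the second term counts the $k$-sets whose
shadows lie among the first $\binom v{k-1}-R$ sets of size $k-1$. These
are the $k$-subsets of $[v]$ containing none of the last $R$
$(k-1)$-subsets of $[v]$. Complementation in $[v]$ reverses the colex
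order, so it takes the other $k$-subsets of $[v]$ onto the shadow of the
first $R$ $q$-sets.

\subsection{Vanishing polynomials}

We use Macaulay's theorem \cite{Macaulay} in the following form; see
also \cite{Stanley} and \cite[Section~8.5]{Ziegler}. Let $H$ be the
Hilbert function of the quotient of a polynomial ring over a field by a
homogeneous ideal, and let $d\ge1$. If
\[
 H(d)=\sum_{i=j}^d\binom{a_i}i\quad(a_d>\cdots>a_j\ge j\ge1),
 \qquad\text{then}\qquad
 H(d-1)\ge\sum_{i=j}^d\binom{a_i-1}{i-1}.
\]
The first $H(d)$ $d$-sets in colex order are the sets
$S\cup\{a_{i+1}+1,\ldots,a_d+1\}$, where $j\le i\le d$ and $S$ is an
$i$-subset of $[a_i]$. So the theorem says that at most $H(d-1)$ of
these $d$-sets contain the point $1$. This also holds when $H(d)=0$.

For a finite set $X\subset\mathbb R^k$, let $I_e(X)$ be the space of
polynomials of degree at most $e$ that vanish on $X$, with
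$I_{-1}(X)=0$.

\begin{lemma}\label{lem:macaulay}
Let $d\ge1$ and $\ell=\dim I_d(X)-\dim I_{d-1}(X)$. Then
\[
 0\le\ell\le\binom{k+d-1}{k-1},\qquad \dim I_{d-1}(X)\le c(\ell).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $I_d(X)/I_{d-1}(X)$ embeds in the
space of forms of degree $d$ in $k$ variables. By homogenization,
$H(e)=\binom{k+e}k-\dim I_e(X)$ is the Hilbert function of the
homogeneous coordinate ring of $X$. Put
\[
 h=H(d)-H(d-1)=\binom{k+d-1}d-\ell.
\]
Among the first $H(d)$ $d$-sets, at most $H(d-1)$ contain $1$, so at
least $h$ avoid it. Adjoining $1$ maps the shadow of the latter
injectively into the former. Hence $\sh_d(h)\le H(d-1)$, and
\eqref{eq:duality} gives
\[
 c(\ell)=\binom{k+d-1}k-\sh_d(h)\ge\dim I_{d-1}(X).\qedhere
\]
\end{proof}

\subsection{Growth of the model counts}

\begin{lemma}\label{lem:growth}
For each $d\ge0$, the function $F_d$ is nondecreasing, and
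\begin{equation}\label{eq:recursion}
 F_d(M)=M+F_{d+1}^1(M)\qquad\text{for }M\ge\binom{k+d}k.
\end{equation}
If $d\ge1$, $M\ge\binom{k+d-1}k$, and
$0\le\ell\le\binom{k+d-1}{k-1}$, then
\begin{equation}\label{eq:growth}
 F_d(M+\ell)-F_d(M)\ge\ell+c(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Let $q\ge d$ and $v=k+q-1$, and let $h_i(R)$ count the $i$-sets
contained in one of the first $R$ $q$-sets. Then
\begin{equation}\label{eq:piece}
 F_d\left(\binom vk+R\right)
 =\sum_{i=d}^{q-1}\binom vi+\sum_{i=d-1}^qh_i(R)
 \qquad\text{for }0\le R\le\binom vq.
\end{equation}
For $R\ge1$ this is the definition, in view of \eqref{eq:extension}. For
$R=0$ and $q=d$, both sides vanish. For $R=0$ and $q>d$, the left side
is $\sum_{i=d}^{q-2}\binom{v-1}i+\sum_{i=d-1}^{q-1}\binom{v-1}i$, which
equals the right side by Pascal's identity. Consecutive intervals in
\eqref{eq:piece} share an endpoint, so $F_d$ is nondecreasing.

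\emph{The recursion.} If $M>\binom{k+d}k$, its parameters have $q>d$.
The difference $F_d(M)-F_{d+1}^1(M)$ then counts the $(q-1)$-subsets of
$[v]$ and the $q$-sets $S\le\theta$. There are $\binom vk+R=M$ of these.
If $M=\binom{k+d}k$, then $q=d$, so $F_{d+1}^1(M)=0$ and
$F_d(M)=\binom v{d-1}+\binom vd=M$.

\emph{The increment.} Write $M=\binom vk+R$ as in \eqref{eq:piece}, and
put $x=\binom vq-R$. The last two terms of the second sum in
\eqref{eq:piece} are $\sh_q(R)$ and $R$, and the other terms are
nondecreasing in $R$. If $\ell\le x$, then by \eqref{eq:duality} and
\eqref{eq:additive} the increment is at least
\[
 \ell+\sh_q(R+\ell)-\sh_q(R)=\ell+c(x)-c(x-\ell)\ge\ell+c(\ell).
\]
If $\ell>x$, we take $x$ steps to the end of this interval and $\ell-x$
steps in the next, whose length is $C=\binom{v+1}{k-1}\ge\ell$. The
increment is at least $\ell+c(x)+\sh_{q+1}(\ell-x)$. This suffices,
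because the same two relations give
\[
 c(\ell)-c(x)=\sh_{q+1}(C-x)-\sh_{q+1}(C-\ell)\le\sh_{q+1}(\ell-x).
 \qedhere
\]
\end{proof}

\subsection{Counting the faces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A$ be the family of $k$-sets in $\mathcal F$, and use the
notation of Section~\ref{sec:transversals}. For $d\ge0$, put
\[
 X_d=\{P_A:|B_A|\ge d\},\qquad M_d=|X_d|+\dim I_{d-1}(X_d).
\]
Then $M_0=N$. Each point of $X_d$ imposes at most one linear condition,
so $M_d\ge\binom{k+d-1}k$, with equality when $X_d$ is empty.

By \eqref{eq:vanishing}, $f_{B_A}$ is nonzero at $P_A$ and vanishes at
every other $P_{A'}$. The polynomials $f_{B_A}$ with $|B_A|=d$ therefore
give a basis of $I_d(X_{d+1})/I_d(X_d)$. Consequently
$M_{d+1}=|X_d|+\dim I_d(X_d)$, and
\[
 \ell_d:=M_{d+1}-M_d=\dim I_d(X_d)-\dim I_{d-1}(X_d)\ge0.
\]
For $d\ge1$, Lemma~\ref{lem:macaulay} and \eqref{eq:growth} give
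\begin{equation}\label{eq:payment}
 F_d(M_{d+1})-F_d(M_d)\ge\ell_d+\dim I_{d-1}(X_d)=M_{d+1}-|X_d|.
\end{equation}
This also holds for $d=0$, since $I_0(X_0)=0$ and so $M_1=M_0=|X_0|$.

We now prove by downward induction that
\begin{equation}\label{eq:faces}
 |\Delta_{\ge d}|\ge F_d(M_d)\qquad(d\ge0).
\end{equation}
For large $d$, the set $X_d$ is empty and the right side is zero.
Suppose that \eqref{eq:faces} holds at every index $e>d$. By
monotonicity, $|\Delta_{\ge e}|\ge F_e(M_{d+1})$ for all these $e$.
Lemma~\ref{lem:levels} then gives
$|\partial(\Delta_{\ge d+1})|\ge F_{d+1}^1(M_{d+1})$. The faces of size
at least $d$ consist of $|X_d|$ maximal faces and the members of
$\partial(\Delta_{\ge d+1})$. Hence, by \eqref{eq:recursion} and
\eqref{eq:payment},
\[
 |\Delta_{\ge d}|\ge|X_d|+F_{d+1}^1(M_{d+1})
 =|X_d|+F_d(M_{d+1})-M_{d+1}\ge F_d(M_d).
\]

Since $M_d\ge N$, it follows that $|\Delta_{\ge d}|\ge F_d(N)$ for every
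$d\ge0$. Lemma~\ref{lem:complex}, Lemma~\ref{lem:levels} with $d=0$, and
\eqref{eq:target} now give
\[
 |\mathcal F_{\ge n}|\ge|\partial^{n-k}\Delta|\ge F_0^{n-k}(N)=U_k(N,n).
\]
The family $\langle\mathcal F_k(N)\rangle$ has exactly $N$ members of
size $k$, and attains this value by definition.
\end{proof}

\end{document}
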